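\documentclass[11pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{microtype}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cP}{\mathcal{P}}

\begin{document}
\title{\textbf{Uniform local finiteness of the curve graph via minimal covers}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Watanabe proved that every sufficiently large set of curves on a surface contains $k$ curves whose projections to a single subsurface are pairwise far apart, with a computable meaning of ``sufficiently large''. His proof relies on tight geodesics and the Bounded Geodesic Image Theorem. We give a short proof which needs neither of them, and which does not use the hyperbolicity of the curve graph. They are replaced by one elementary step: cover the given set by as few balls as possible.
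\end{abstract}

\section{\textbf{Introduction}}
Let $S$ be a compact, connected, orientable surface of genus $g$ with $b$ boundary components, and assume that its complexity $\xi(S)=3g+b-3$ is positive. By a curve we mean an isotopy class of essential, non--peripheral simple closed curves. The curve graph $C(S)$, which goes back to Harvey \cite{HAR}, has a vertex for each curve. When $\xi(S)>1$, its edges join distinct curves with disjoint representatives. When $\xi(S)=1$, they join curves which meet once on the one--holed torus, or twice on the four--holed sphere. We identify $C(S)$ with its vertex set and write $d_S$ for the graph metric.

In a connected graph of bounded valency, balls of a given radius have bounded size, so any large set of vertices contains many vertices which are pairwise far apart. This fails in $C(S)$, where every vertex has infinitely many neighbors. Watanabe discovered that it becomes true if distances may also be measured after applying one of the subsurface projections of Masur--Minsky \cite{MM2}; see $\S2$ for the notation. Our purpose is to give a simpler proof of his theorem.

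\begin{theorem}[{Watanabe \cite[Theorem 1.5]{W}}]\label{main}
For all $l>0$ and $k>1$ there is a computable number $N_S(l,k)$ with the following property. Whenever $A\subseteq C(S)$ and $|A|>N_S(l,k)$, there are a subsurface $Z\subseteq S$ and $k$ curves of $A$, all projecting nontrivially to $Z$, such that $d_Z(a,a')>l$ for any two distinct curves $a,a'$ among them.
\end{theorem}

Rounding up, we assume from now on that $l$ and $k$ are integers. Our proof gives $N_S(l,k)=F_{\xi(S)}(l,k)$, where
\begin{equation}\label{recursion}
F_0(l,k)=k(l+1),\qquad F_n(l,k)=k\,\big(2F_{n-1}(7l,k+1)+1\big)^{l}\quad (n\geq1).
\end{equation}

The theorem belongs to a line of finiteness results for the curve graph. Masur--Minsky \cite{MM2} defined tight geodesics and showed that only finitely many of them join two given curves. Bowditch \cite{BO} bounded the slices of the union of these geodesics uniformly. Shackleton \cite{SHA} found computable bounds involving an intersection number, and Webb \cite{WEB2} found computable bounds involving the surface alone. Watanabe \cite{W} deduced bounds of the latter kind from the case $k=3$ of Theorem \ref{main}, and extended them to his weak tight geodesics, which he studied further in \cite{W2}.

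The only earlier proof of Theorem \ref{main} that we know is the one in \cite[\S5]{W}. Its key lemma uses three results from \cite{MM2}: the existence of tight geodesics, the description of the vertices of a tight geodesic which miss a subsurface, and the Bounded Geodesic Image Theorem. The constant in the last of these is computable by work of Webb \cite{WEB1}, whose argument rests on the hyperbolicity of the curve graph \cite{MM1}.

None of these results is used here. We quote only two facts, both read off from the definition of the projections: adjacent curves have nearby projections, and Dehn twisting moves annular projections. The rest is done by an exchange argument, Lemma \ref{cover}, which treats all surfaces and all subsurfaces alike.

We keep the frame of Watanabe's proof. The property $\cP(l,k,Z)$, the passage from a ball to smaller balls centered in a link, the induction on complexity, and the count of twists in complexity one all come from \cite{W}. Bounding a projection distance along a short path is the ``short--cut'' argument of \cite[\S1]{MM2}, and replacing a vertex by a boundary curve of a subsurface is reminiscent of their tightening procedure. What we add is the use of a cover of least cardinality, which we have not seen in this setting.

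\section{\textbf{Background}}
The material of this section comes from \cite[\S2]{MM2}.

\subsection{Subsurface projections}
Subsurfaces are compact, connected and essential, and are taken up to isotopy. A subsurface is either \emph{non--annular}, which will mean that it has complexity at least $1$, or it is the annular neighborhood $R(x)$ of a curve $x$. Pairs of pants contain no curves and are left out. If $Y$ is non--annular, we regard the vertices of $C(Y)$ as curves in $S$. We write $Z\subseteq Y$ if $Z$ is a subsurface of $Y$; for $Z=R(x)$ this means that $x\in C(Y)$.

\underline{Non--annular projections}: Put $v\in C(S)$ in minimal position with $\partial Z$. If $v\in C(Z)$, then $\pi_Z(v)=\{v\}$. Otherwise $\pi_Z(v)$ consists of the curves of $C(Z)$ which occur in the boundary of a regular neighborhood of $\alpha\cup\partial Z$, for some arc $\alpha$ of $v\cap Z$.

\underline{Annular projections}: Compactify the cover of $S$ corresponding to $Z$ to a closed annulus, using a hyperbolic metric. The vertices of $C(Z)$ are the arcs joining its two boundary circles, up to isotopy fixing the endpoints, and edges join arcs which can be made disjoint in the interior. The set $\pi_Z(v)$ consists of the lifts of $v$ which join the two circles.

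In both cases $\pi_Z(v)$ is empty exactly when $v$ can be isotoped off $Z$. We then say that $v$ \emph{misses} $Z$, and otherwise that $v$ \emph{cuts} $Z$. For curves $u,v$ which cut $Z$, set
$$d_Z(u,v)=\operatorname{diam}_{C(Z)}\big(\pi_Z(u)\cup\pi_Z(v)\big).$$
This satisfies the triangle inequality. If $Z$ is non--annular and $u,v\in C(Z)$, it is the distance in the graph $C(Z)$. All projections are taken in the fixed surface $S$.

\subsection{Basic properties}
Let $Y\subseteq S$ be non--annular. The following are the two facts that we quote.

\begin{lemma}[{\cite[Lemmas 2.2 and 2.3]{MM2}}]\label{lipschitz}
Let $Z\subsetneq Y$. If $u,v\in C(Y)$ both cut $Z$ and $d_Y(u,v)\leq1$, then $d_Z(u,v)\leq3$.
\end{lemma}

\begin{lemma}[{\cite[\S2.1 and \S2.4]{MM2}}]\label{twist}
Suppose $\xi(Y)=1$ and $x\in C(Y)$. The neighbors of $x$ in $C(Y)$ form at most two orbits under the Dehn twist $T_x$. Each neighbor $y$ cuts $R(x)$, and
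$$d_{R(x)}\big(T_x^i(y),T_x^j(y)\big)\geq|i-j|\quad\text{for all }i,j\in\mathbb{Z}.$$
\end{lemma}

We also record that the curves missing a proper subsurface lie in a ball of radius one.

\begin{lemma}\label{boundary}
For each $Z\subsetneq Y$ there is $z\in C(Y)$ such that $d_Y(z,v)\leq1$ for every $v\in C(Y)$ which misses $Z$.
\end{lemma}
\begin{proof}
Since $Z\neq Y$, some component $z$ of $\partial Z$ is non--peripheral in $Y$. A curve missing $Z$ can be made disjoint from $z$. It is therefore equal or adjacent to $z$ if $\xi(Y)>1$, and equal to $z$ if $\xi(Y)=1$.
\end{proof}

\section{\textbf{Outline}}
Following \cite{W}, we prove the contrapositive of Theorem \ref{main}.

\begin{definition}
A set $A\subseteq C(S)$ satisfies $\cP(l,k,Z)$ if there are no $k$ distinct curves $a_1,\dots,a_k\in A$, all cutting $Z$, with $d_Z(a_i,a_j)>l$ whenever $i\neq j$.
\end{definition}

This property is inherited by subsets.

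\begin{thmx}\label{A}
Let $Y\subseteq S$ be non--annular, and let $l\geq1$ and $k\geq2$ be integers. If $A\subseteq C(Y)$ satisfies $\cP(l,k,Z)$ for every $Z\subseteq Y$, then $|A|\leq F_{\xi(Y)}(l,k)$.
\end{thmx}

Theorem \ref{main} is the case $Y=S$. To prove Theorem \ref{A}, we cover $A$ by fewer than $k$ balls of radius $l$ in $C(Y)$ and lower the radius one unit at a time. At each step, the part of $A$ in a ball with center $x$ is covered by smaller balls whose centers are equal or adjacent to $x$, and \emph{we use as few of them as possible}. Lemma \ref{cover} shows that the new centers then inherit the property $\cP$ in the subsurfaces missed by $x$. Induction on complexity bounds their number. After $l$ steps the balls are points.

\section{\textbf{The proof of Theorem \ref{A}}}
Fix $Y$, $l$ and $k$ as in Theorem \ref{A}, and write $N_r(x)=\{v\in C(Y)\mid d_Y(x,v)\leq r\}$.

\begin{lemma}\label{cover}
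Let $x\in C(Y)$, let $0\leq r<l$ be an integer, and let $A\subseteq N_{r+1}(x)$ be finite. Among the sets $B\subseteq N_1(x)$ with
$$A\subseteq\bigcup_{y\in B}N_r(y),$$
choose one of least cardinality. Then for every $Z\subsetneq Y$ missed by $x$, if $A$ satisfies $\cP(l,k,Z)$, then $B$ satisfies $\cP(7l,k+1,Z)$.
\end{lemma}

\begin{proof}
Each curve of $A$ is within distance $r$ of a curve of $N_1(x)$, so $B$ exists and is finite. Given $Z$, take $z$ from Lemma \ref{boundary}. Since $x$ misses $Z$, we have $z\in N_1(x)$. Call a curve $y\in B$ \emph{exceptional} if it cuts $Z$, but there is no $a\in A$ which cuts $Z$ and has $d_Z(y,a)\leq3l$.

\underline{At most one curve is exceptional}: Let $y$ be exceptional, let $a\in A\cap N_r(y)$, and take any geodesic from $y$ to $a$ in $C(Y)$. Some vertex $v$ of it misses $Z$, as otherwise Lemma \ref{lipschitz} would give $d_Z(y,a)\leq3l$. Since $y$ cuts $Z$, we have $v\neq y$, and hence
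$$d_Y(z,a)\leq d_Y(z,v)+d_Y(v,a)\leq1+(r-1)=r.$$
Thus $A\cap N_r(y)\subseteq N_r(z)$. If there were two exceptional curves, we could replace both of them by the single curve $z$, contradicting the minimality of $B$.

\underline{Passing from $B$ to $A$}: Suppose that $k+1$ curves of $B$ cut $Z$ and are pairwise more than $7l$ apart in $d_Z$. At least $k$ of them, say $y_1,\dots,y_k$, are not exceptional. Choose $a_i\in A$ cutting $Z$ with $d_Z(y_i,a_i)\leq3l$. For $i\neq j$, we have $a_i\neq a_j$ because $d_Z(y_i,y_j)>6l$, and
$$d_Z(a_i,a_j)\geq d_Z(y_i,y_j)-6l>l.$$
So $A$ does not satisfy $\cP(l,k,Z)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
We induct on $n=\xi(Y)$, for all $l$ and $k$ at once. It is enough to bound the finite subsets of $A$, so we assume that $A$ is finite. By \eqref{recursion}, $F_n(l,k)$ is nondecreasing in $l$ and $k$, and hence also in $n$. Put
$$f=F_{n-1}(7l,k+1).$$

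\emph{Claim. If $x\in C(Y)$ and $0\leq r<l$, then $A\cap N_{r+1}(x)$ is covered by at most $2f+1$ balls of radius $r$.}

Apply Lemma \ref{cover} to $A\cap N_{r+1}(x)$. The resulting set of centers $B\subseteq N_1(x)$ satisfies $\cP(7l,k+1,Z)$ for all $Z\subsetneq Y$ missed by $x$. We split $B\setminus\{x\}$ into at most two parts, each of size at most $f$.

\underline{Suppose $n=1$}: Split by the $T_x$--orbits of Lemma \ref{twist}. If one orbit contained more than $f=(k+1)(7l+1)$ curves of $B$, we could list them by their exponents and keep every $(7l+1)$--th one. By Lemma \ref{twist}, this would give $k+1$ curves which cut $R(x)$ and are pairwise more than $7l$ apart in $d_{R(x)}$. That is impossible, since $x$ misses $R(x)$.

\underline{Suppose $n>1$}: Cutting $Y$ along $x$ leaves at most two components. Each curve of $B\setminus\{x\}$ lies in $C(W)$ for one such component $W$, where $1\leq\xi(W)\leq n-1$. Every $Z\subseteq W$ is a proper subsurface of $Y$ missed by $x$. The inductive hypothesis therefore gives $|B\cap C(W)|\leq f$.

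This proves the claim. Now choose a maximal subset of $A$ whose curves are pairwise more than $l$ apart in $C(Y)$. It has fewer than $k$ elements by $\cP(l,k,Y)$, and by maximality the balls of radius $l$ about them cover $A$. Applying the claim for $r=l-1,\dots,0$ in turn, we cover $A$ by at most $k(2f+1)^l=F_n(l,k)$ balls of radius $0$.
\end{proof}

We close with two comments on the size of the bound.

\begin{remark}
Let $c_0=2$ and $c_n=3+5\cdot7^{n-1}c_{n-1}$. Since $kl\geq2$, we have $F_0(l,k)\leq(kl)^2$, $k\cdot3^l\leq(kl)^{3l}$ and $7l(k+1)\leq(kl)^5$. Substituting these into \eqref{recursion} gives, by induction,
$$F_n(l,k)\leq(kl)^{c_nl^n}.$$
For a fixed surface, the recursion in \cite[\S5]{W} yields a bound of this same form.
\end{remark}

\begin{remark}
Watanabe's bound grows more slowly with $\xi(S)$ than ours, because each inductive step changes his $l$ to $l+2M$ rather than to $7l$. Here $M$ is the constant of the Bounded Geodesic Image Theorem \cite{MM2,WEB1}, which bounds $d_Z$ between the endpoints of a geodesic in $C(Y)$ all of whose vertices cut $Z\subsetneq Y$. Our proof applies Lemma \ref{lipschitz} only along such a geodesic. A reader willing to quote that theorem may thus replace $3l$ by $M$ and $7l$ by $l+2M$ throughout, still with no use of tight geodesics.
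\end{remark}

\begin{thebibliography}{9}

\bibitem{BO}
B.~H. Bowditch.
\newblock Tight geodesics in the curve complex.
\newblock \emph{Invent. Math.}, 171:281--300, 2008.

\bibitem{HAR}
W.~J. Harvey.
\newblock Boundary structure of the modular group.
\newblock In \emph{Riemann surfaces and related topics}, volume 97 of \emph{Ann. of Math. Stud.}, pages 245--251. Princeton Univ. Press, 1981.

\bibitem{MM1}
H.~A. Masur and Y.~N. Minsky.
\newblock Geometry of the complex of curves I: Hyperbolicity.
\newblock \emph{Invent. Math.}, 138:103--149, 1999.

\bibitem{MM2}
H.~A. Masur and Y.~N. Minsky.
\newblock Geometry of the complex of curves II: Hierarchical structure.
\newblock \emph{Geom. Funct. Anal.}, 10:902--974, 2000.

\bibitem{SHA}
K.~J. Shackleton.
\newblock Tightness and computing distances in the curve complex.
\newblock \emph{Geom. Dedicata}, 160:243--259, 2012.

\bibitem{W}
Y.~Watanabe.
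\newblock Uniform local finiteness of the curve graph via subsurface projections.
\newblock \emph{Groups Geom. Dyn.}, 10:1265--1286, 2016. arXiv:1312.5040.

\bibitem{W2}
Y.~Watanabe.
\newblock Weak tight geodesics in the curve complex: examples and gaps.
\newblock arXiv:1703.10289.

\bibitem{WEB2}
R.~C.~H. Webb.
\newblock Combinatorics of tight geodesics and stable lengths.
\newblock \emph{Trans. Amer. Math. Soc.}, 367:7323--7342, 2015.

\bibitem{WEB1}
R.~C.~H. Webb.
\newblock Uniform bounds for bounded geodesic image theorems.
\newblock \emph{J. Reine Angew. Math.}, 709:219--228, 2015.

\end{thebibliography}

\end{document}
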